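\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Lscr{{\cal L}}
\def\Rscr{{\cal R}}
\def\Wscr{{\cal W}}
\def\Vscr{{\cal V}}
\begin{document}

\begin{center}
{\large\bf On the number of triangulations of cyclic polytopes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Let $t(n,d)$ be the number of triangulations of the cyclic $d$-polytope with
$n$ vertices. A construction of Kalai gives
$\log t(n,d)=\Omega(n^{\lfloor d/2\rfloor})$. We determine the order of growth
in every dimension: Kalai's bound is tight for each fixed $d\ge2$ other than
$3$, while $\log t(n,3)=2n\log n+O(n)$. The odd dimensions are the new cases.
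\end{quote}

\section{Introduction}\label{sec:intr}

Fix $d\ge2$ and $n>d$, and identify each element $i$ of $[n]=\{1,\ldots,n\}$
with the point $(i,i^2,\ldots,i^d)$ of $\mathbb R^d$. The convex hull of these
points is the \emph{cyclic polytope} $C(n,d)$.\medskip

\noindent\textbf{Definition 1} ~A \emph{triangulation} of $C(n,d)$ is a
geometric simplicial complex whose vertices are among these points and whose
union is $C(n,d)$. Its faces are regarded as subsets of $[n]$. The number of
triangulations is denoted by $t(n,d)$.\medskip

These triangulations are the elements of the higher Stasheff--Tamari orders of
Kapranov and Voevodsky~\cite{KV} and Edelman and Reiner~\cite{ER}. For even $d$
they also label tilting modules over higher Auslander algebras of
type~$A$~\cite{OT}. The numbers $t(n,2)$ are the Catalan numbers, and there are
formulas for $n\le d+4$~\cite{AS}. Beyond these cases the enumeration is a
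long-standing problem; see the survey~\cite{RR}, and~\cite{JK,Ra26} for computer
counts. We are concerned with its asymptotic form:

\begin{itemize}
\item[(P)] For each fixed $d$, find the order of growth of $\log t(n,d)$.
\end{itemize}

Put $m:=\lfloor d/2\rfloor$. Kalai's construction of many spheres~\cite{Kal}
gives the lower bound $\Omega(n^m)$; see also~\cite{DRS}. Dey~\cite{Dey} proved
the upper bound $O(n^{m+1})$ for arbitrary point sets. For even $d$, a lemma of
Rambau and Santos~\cite{RS} readily gives $O(n^m)$, and we claim no novelty for
this case.

Odd dimensions behave differently. There a single triangulation may have on the
order of $n^{m+1}$ simplices, and the number of triangulated $d$-spheres is
$2^{\Omega(n^{m+1})}$~\cite{NSW}. For $d=3$, results of Froese and
Renken~\cite{FR1,FR2} imply the upper bound $2n\log n+O(n)$. Combining them
with~\cite{RS} gives $O(n^m\log n)$ for all odd $d$, and we know of nothing
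better in the literature. It turns out that the logarithm is needed in
dimension~$3$ and in no other. Set
$$
\beta(n,d):=\binom{n-\lceil d/2\rceil-2}{m}.
$$

\noindent\textbf{Theorem A} ~\emph{There is an absolute constant $K$ such that
$$
\frac{\beta(n,d)}{(m+1)^2}\le\log t(n,d)\le K\,\beta(n,d)
$$
whenever $d\ge2$, $d\ne3$ and $n\ge d+2$. In particular,
$\log t(n,d)=\Theta(n^{\lfloor d/2\rfloor})$ for every fixed $d\ge2$ other
than $3$.}\medskip

The decisive case is that of dimension five.\medskip

\noindent\textbf{Theorem B} ~\emph{$\log t(n,5)\le 28n^2$ for all $n\ge 6$.}
\medskip

In the exceptional dimension we also obtain the leading constant.\medskip

\noindent\textbf{Theorem C} ~\emph{$\log t(n,3)=2n\log n+O(n)$.}\medskip

Theorems A and C together answer~(P). They do not give an exact formula, and
for $d\ge4$ we do not determine the constant in front of $n^m$.

Our method has some resemblance to the proof by Danilov, Karzanov and
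Koshevoy~\cite{DKK} that all maximal weakly separated collections have the same
size. They contract one element of the ground set and record what is lost as a
\emph{left-right pair} of collections. After this pair has been made maximal,
it is described by one cut element in each level of a lattice, and the cut
elements form a chain.

We pass from a triangulation to a maximal left-right pair, borrowing their term.
Contracting one vertex at a time then costs a factor $\log n$ in dimension
five, because the successive pieces of lost information are counted separately.
We contract half of the vertices at once instead. The lost information splits
into cut elements, which are cheap to record, and a \emph{chain} in a lattice of
graphs. Although one such graph on $n$ vertices may need about $n\log n$ bits, a
chain of $n$ of them needs only $O(n^2)$.

Section~\ref{sec:red} derives Theorem~A from Theorem~B.
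Section~\ref{sec:pairs} introduces left-right pairs and collects their
properties. In Section~\ref{sec:B} we prove Theorem~B, taking for granted the
bound on chains (Theorem~\ref{tm:chains}), which is established in
Section~\ref{sec:chains}. Theorem~C is the subject of Section~\ref{sec:three}.
Section~\ref{sec:concl} treats flips and the case of fixed $n-d$, and ends with
an extension of Theorem~A to all maximal left-right pairs (Theorem~A$'$).

Logarithms are to base $2$. A set written as a tuple, such as $(x,y,c)$, has its
elements listed in increasing order.

\section{Reduction to dimension five}\label{sec:red}

Here we obtain Theorem~A, assuming Theorem~B. Let $T$ be a triangulation of
$C(n,d)$. Its \emph{contraction} $T/n$ arises by discarding the $d$-simplices
that contain both $n-1$ and $n$, and replacing $n$ by $n-1$ in the others. We
use the following known facts; see~\cite{Ra97} and~\cite[Lemma~4.7]{RS}.

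\begin{prop}\label{pr:contr}
Let $d\ge4$ and $n\ge d+2$. Then $T/n$ is a triangulation of $C(n-1,d)$, the
link of $n$ in $T$ is a triangulation of $C(n-1,d-1)$, and the link of
$\{n-1,n\}$ is a triangulation of $C(n-2,d-2)$. The last link and $T/n$
together determine $T$.
\end{prop}

Consequently,
\begin{equation}\label{eq:rec}
\log t(n,d)\le\log t(n-1,d)+\log t(n-2,d-2).
\end{equation}
Pascal's rule gives $\beta(n,d)=\beta(n-1,d)+\beta(n-2,d-2)$. Also
$t(d+1,d)=1$ and $\beta(d+1,d)=0$. So the upper bound in Theorem~A follows by
induction once it is known for $d=2$ and $d=5$. For $d=2$ we have
$t(n,2)\le4^{n-3}$ and $\beta(n,2)=n-3$. For $d=5$ it follows from Theorem~B,
since $n^2/\binom{n-5}{2}$ is bounded for $n\ge7$.

The lower bound is Kalai's argument, which we recall in the form needed later.
Put $n':=n-(d-2m)$. A \emph{flip} exchanges the two triangulations of a
subpolytope with $d+2$ vertices.

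\begin{lemma}\label{lm:kalai}
Let $d\ge2$ and $n\ge d+2$. There is an integer
$$
k\ge\binom{n'-m-1}{m+1}\Big/\big((m+1)(n'-2m-2)+1\big)\ge\frac{\beta(n,d)}{(m+1)^2}
$$
such that $t(n,d)\ge2^k$ and some triangulation of $C(n,d)$ has at least $k$
flips.
\end{lemma}

\begin{proof}
Consider the unions of $m+1$ disjoint pairs $\{i,i+1\}$ within the last $n'$
elements of $[n]$, with the element $1$ adjoined if $d$ is odd. By Gale's
evenness criterion, they are the simplices of a triangulation of $C(n,d+1)$.
There are $\binom{n'-m-1}{m+1}$ of them. Define the \emph{weight} of a simplex
to be the sum of the left elements of its pairs. It takes at most
$(m+1)(n'-2m-2)+1$ values. Let $w$ be a most frequent value, taken $k$ times.
The second inequality of the lemma holds because
$$
\binom{n'-m-1}{m+1}=\frac{n'-m-1}{m+1}\,\beta(n,d).
$$

Omitting the left element of a pair gives an upper facet of the simplex, and
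omitting the right element gives a lower facet. If two simplices share a facet,
then the upper simplex is obtained from the lower one by shifting a run of pairs
one step to the right. Hence it has larger weight.

Start from the triangulation of $C(n,d)$ given by the lower facets of
$C(n,d+1)$. Process all simplices of weight less than $w$, in order of
increasing weight, and then any subset of those of weight $w$. When the turn of
a simplex comes, all its lower facets are present, and we replace them by its
upper facets. This is a flip. An upper facet of a simplex of weight $w$ is
present at the end if and only if that simplex was processed. So the $2^k$
subsets give different triangulations, and the one for the empty subset has at
least $k$ flips.
\end{proof}

Thus only Theorem~B is needed to complete the proof of Theorem~A.

\section{Left-right pairs and their properties}\label{sec:pairs}

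We now replace triangulations by more general objects, whose definition survives
the contractions that we want to perform.

\subsection{From triangulations to closed families}

Two subsets of $[n]$ \emph{overlap} if there are $i_1<\dots<i_{d+2}$ such that
the terms with odd indices lie in one of them and those with even indices lie in
the other. The following is standard.

\begin{lemma}\label{lm:overlap}
No two faces of a triangulation $T$ of $C(n,d)$ overlap. Every nonempty subset
of $[n]$ that is not a face of $T$ overlaps some face of $T$.
\end{lemma}

\begin{proof}
A nonzero affine dependence $(\lambda_i)$ among our points has at least $d+1$
sign changes. Otherwise some polynomial $P$ of degree at most $d$ would satisfy
$\lambda_iP(i)>0$ on the support of $\lambda$, whereas $\sum\lambda_iP(i)=0$.
In particular, the dependence among $d+2$ points alternates in sign. So
overlapping sets contain disjoint subsets whose convex hulls meet, and they
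cannot both be faces.

If $A$ is not a face, its barycentre lies in the relative interior of a face
$B\ne A$. Subtracting the two convex combinations gives a nonzero dependence
whose positive entries lie in $A$ and whose negative entries lie in $B$. Hence
$A$ and $B$ overlap.
\end{proof}

\noindent\textbf{Definition 2} ~Let $F=(f_0,\ldots,f_m)\subseteq[n]$. A set
$R\subseteq\{0,1,\ldots,n+1\}$ with $d+1-m$ elements \emph{blocks} $F$ if its
elements can be named so that
\begin{align*}
f_0<r_0<f_1<\dots<f_m<r_m&\qquad\text{($d$ even)},\\
r_{-1}<f_0<r_0<f_1<\dots<f_m<r_m&\qquad\text{($d$ odd)}.
\end{align*}
Families $\Lscr$ and $\Rscr$ of sets of these two kinds form a \emph{left-right
pair} if no member of $\Rscr$ blocks a member of $\Lscr$. The largest $\Lscr$
that forms such a pair with a given $\Rscr$ is denoted by $\Rscr^\perp$. A
family of the form $\Rscr^\perp$ is called \emph{$d$-closed}, and $c_d(n)$ is
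the number of $d$-closed families on $[n]$.\medskip

The $d$-closed families are the left members of the maximal left-right pairs.
An intersection of $d$-closed families is $d$-closed, so they form a lattice. We
use the definition on any interval of integers, the two neighbouring integers
playing the roles of $0$ and $n+1$. The next lemma is a version of the
description of triangulations by low-dimensional faces in~\cite{Dey} and by
submersion sets in~\cite{ER}.

\begin{lemma}\label{lm:inject}
$t(n,d)\le c_d(n)$.
\end{lemma}

\begin{proof}
For a triangulation $T$, let $\Rscr_T$ consist of its faces with $d+1-m$
elements. We claim that $\Rscr_T^\perp$ determines $T$. If $T\ne T'$, then by
Lemma~\ref{lm:overlap} a face of $T$ overlaps a face of $T'$. The alternating
sequence splits into a set $F$ and a set $R$ that blocks it. Interchanging $T$
and $T'$ if necessary, $F$ is a face of $T$ and $R$ is a face of $T'$. Then
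$F\notin\Rscr_{T'}^\perp$. On the other hand $F\in\Rscr_T^\perp$, because faces
of $T$ do not overlap.
\end{proof}

\subsection{Elementary properties}

\noindent\textbf{1.} Using the same family $\Rscr$ on a longer interval shows
that every $d$-closed family on $[n]$ is the restriction of one on $[n+1]$.
Therefore
\begin{equation}\label{eq:mono}
c_d(n)\le c_d(n+1).
\end{equation}

\noindent\textbf{2.} For odd $d$, the blocking relation is preserved when the
order of the ground set is reversed.\medskip

\noindent\textbf{3.} \emph{The restriction of a $5$-closed family to an interval
$I$ is $5$-closed on $I$.} Indeed, $(a,p,q,r)$ can block a triple in $I$ only if
$p,q\in I$. In that case we replace $a$ by $\min I-1$ if $a\notin I$, and $r$ by
$\max I+1$ if $r\notin I$. This does not change which triples in $I$ are
blocked. In other words, each side of $I$ is contracted to one point.

\subsection{Closed families of pairs}

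For $d=2$ and $d=3$, a closed family consists of pairs. In the first case it is
described by one cut element for each value of the larger entry.

\begin{lemma}\label{lm:two}
$c_2(n)\le4^n$.
\end{lemma}

\begin{proof}
A pair $(y,c)$ is blocked by $(q,r)$ when $y<q<c<r$. Given $\Rscr$ and
$c\in[n]$, let $\theta(c)$ be the largest $q<c$ such that $(q,r)\in\Rscr$ for
some $r>c$. Put $\theta(c):=0$ if there is no such $q$. Then
$$
(y,c)\in\Rscr^\perp\iff y\ge\theta(c),
$$
so it suffices to count the functions $\theta$.

If $\theta(c)<c'<c$, then $\theta(c')\ge\theta(c)$. Hence the decreasing sequence
$c-1,\theta(c-1),\theta^2(c-1),\ldots$ cannot jump over $\theta(c)$, and
$\theta(c)=\theta^{k_c}(c-1)$ for some $k_c\ge0$. The numbers $k_1,\ldots,k_n$
determine $\theta$. Define $h(0):=0$ and $h(c):=h(\theta(c))+1$. Then
$h(c)=h(c-1)-k_c+1$, so $\sum_ck_c=n-h(n)\le n$. There are at most
$\binom{2n}{n}\le4^n$ such sequences.
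\end{proof}

In the second case we get the X-property, familiar from visibility
graphs~\cite{FR1,FR2}.

\begin{lemma}\label{lm:X}
Let $\Wscr$ be $3$-closed and let $y<y'<c'<c$. If $(y,c')$ and $(y',c)$ belong
to $\Wscr$, then so does $(y,c)$.
\end{lemma}

\begin{proof}
Suppose $(p,q,r)$ blocks $(y,c)$, that is, $p<y<q<c<r$. If $q<c'$, it blocks
$(y,c')$. Otherwise $q>y'$, and it blocks $(y',c)$.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

The proof rests on the following statement, whose own proof is deferred to the
next section.

\begin{theorem}\label{tm:chains}
Let $s$ be a power of $2$. The number of chains
$\Wscr_1\supseteq\Wscr_2\supseteq\dots\supseteq\Wscr_s$ of $3$-closed families
on $[s]$ is at most $2^{5s^2}$.
\end{theorem}

Let $s$ be a power of $2$, and split $[2s]$ into $I:=[s]$ and
$J:=\{s+1,\ldots,2s\}$. Consider a $5$-closed family $\Lscr=\Rscr^\perp$ on
$[2s]$. For $j=0,1,2,3$, let $\Lscr^j$ consist of its members having exactly $j$
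elements in $I$. By property~3 above, each of $\Lscr^0$ and $\Lscr^3$ can be
chosen in at most $c_5(s)$ ways.

\begin{lemma}\label{lm:mixed}
There are at most $2^{7s^2}$ possibilities for $\Lscr^1$, and likewise for
$\Lscr^2$.
\end{lemma}

\begin{proof}
By property~2 it suffices to treat $\Lscr^1$. Let $x\in I$ and
$(y,c)\subseteq J$. The triple $(x,y,c)$ is blocked by $(a,p,q,r)$ when
$$
a<x<p<y<q<c<r.
$$
We sort the members of $\Rscr$ according to the half in which $p$ lies, and put
\begin{align*}
\Wscr_x&:=\{(p,q,r)\colon p\in J\text{ and }(a,p,q,r)\in\Rscr
\text{ for some }a<x\}^\perp,\\
\Vscr_x&:=\{(q,r)\colon q\in J\text{ and }(a,p,q,r)\in\Rscr
\text{ for some }a<x<p\le s\}^\perp.
\end{align*}
Here $\Wscr_x$ is a $3$-closed family and $\Vscr_x$ is a $2$-closed family,
both on $J$. When $p\in J$, the inequality $x<p$ is automatic. When $p\in I$,
the inequality $p<y$ is automatic. Therefore
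$$
(x,y,c)\in\Lscr\iff(y,c)\in\Wscr_x\cap\Vscr_x .
$$

The blocking family in the definition of $\Wscr_x$ grows with $x$. Hence
$\Wscr_1\supseteq\dots\supseteq\Wscr_s$, and Theorem~\ref{tm:chains} leaves at
most $2^{5s^2}$ possibilities for this sequence. By Lemma~\ref{lm:two}, there
are at most $(4^s)^s=2^{2s^2}$ possibilities for $\Vscr_1,\ldots,\Vscr_s$.
\end{proof}

It follows that
$$
\log c_5(2s)\le2\log c_5(s)+14s^2 .
$$
Since $c_5(1)=1$, induction gives $\log c_5(s)\le7s^2$ for all powers $s$
of~$2$. For any $n$ there is such an $s$ with $n\le s<2n$, so
by~\eqref{eq:mono},
\begin{equation}\label{eq:c5}
\log c_5(n)\le28n^2 .
\end{equation}
Together with Lemma~\ref{lm:inject}, this yields Theorem~B, subject to
Theorem~\ref{tm:chains}.

\section{Counting chains}\label{sec:chains}

We now prove Theorem~\ref{tm:chains}. For $y<c$ in $[s]$, let $\tau(y,c)$ be the
number of families of the chain that contain $(y,c)$. The function $\tau$ takes
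values in $\{0,\ldots,s\}$ and determines the chain. By Lemma~\ref{lm:X},
\begin{equation}\label{eq:tau}
\tau(y,c)\ge\min\{\tau(y,c'),\tau(y',c)\}\qquad\text{for all }y<y'<c'<c.
\end{equation}

\begin{lemma}\label{lm:block}
Let $Y$ and $C$ be intervals of $b$ elements each, with $Y$ entirely to the left
of $C$. The number of possible restrictions of $\tau$ to $Y\times C$ is at most
$2^{b^2}\binom{s+b}{b}^{2b}$.
\end{lemma}

\begin{proof}
Regard the restriction as a matrix with rows $Y$ and columns $C$. Call $(y,c)$ a
\emph{record} if $\tau(y,c)\ge\tau(y,c')$ for all $c'\in C$ with $c'<c$. The
values at the records of a row form a weakly increasing sequence.

If $(y,c)$ is not a record, choose $c'\in C$ with $c'<c$ and
$\tau(y,c')>\tau(y,c)$. Every $y'\in Y$ with $y'>y$ satisfies $y'<c'$,
so~\eqref{eq:tau} forces $\tau(y',c)\le\tau(y,c)$. Thus the values at the
non-records of a column form a weakly decreasing sequence.

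There are at most $2^{b^2}$ choices for the set of records. Once it is chosen,
the matrix is given by $2b$ monotone sequences of known lengths, each at
most~$b$, with values in $\{0,\ldots,s\}$. Each of them can be chosen in at most
$\binom{s+b}{b}$ ways.
\end{proof}

Bisect $[s]$ repeatedly. At step $j\ge1$ we split $2^{j-1}$ intervals, each into
halves $Y$ and $C$ of size $b=s/2^j$. Every pair $y<c$ lies in exactly one of the
resulting sets $Y\times C$. Since $\binom{s+b}{b}\le(2es/b)^b$ and
$1+2\log(2e)<6$, the logarithm of the bound in Lemma~\ref{lm:block} is at most
$b^2(6+2j)$. So the logarithm of the number of functions $\tau$ is at most
$$
\sum_{j\ge1}2^{j-1}\,\frac{s^2}{4^j}\,(6+2j)
=s^2\sum_{j\ge1}\frac{3+j}{2^j}=5s^2 .
$$
Theorem~\ref{tm:chains} is proved, and with it Theorems~B and~A.

\section{Dimension three}\label{sec:three}

A graph on the vertices $0,1,\ldots,N$ is \emph{persistent} if it contains all
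edges $(x,x+1)$ and satisfies the following conditions.
\begin{itemize}
\item[(X)] If $a<b<c<e$ and both $(a,c)$ and $(b,e)$ are edges, then $(a,e)$ is
an edge.
\item[(S)] For every edge $(x,y)$ with $y\ge x+2$, some vertex strictly between
$x$ and $y$ is adjacent to both.
\end{itemize}
Let $p(N)$ be the number of such graphs. We need two results of Froese and
Renken.

\begin{theorem}\label{tm:FR}
{\rm(i)~\cite{FR1}} $t(N+3,3)=p(N)$.

{\rm(ii)~\cite{FR2}} The graphs on $k$ ordered vertices that satisfy~{\rm(X)} are
in bijection with a class of permutations of $[2k]$, the Dumont derangements of
the second kind.
\end{theorem}

Hence $t(n,3)\le(2n)!$, which is the upper bound in Theorem~C. For the lower
bound we build persistent graphs from two cut elements per vertex.

\subsection{The construction}

Let $N=2^L$ with $L\ge1$. For $0<x<N$, let $\nu(x)$ be the exponent of $2$ in
$x$, and put
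$$
\rho(x):=\min\{x,N-x\},\qquad\delta(x):=\rho(x)/4^{\nu(x)+1}.
$$
Put also $\nu(0)=\nu(N):=L$. Call $x$ \emph{active} if $0<x<N$ and
$\delta(x)\ge2^{\nu(x)+2}$. For each active $x$, choose arbitrary multiples
$\varphi(x)$ and $\psi(x)$ of $2^{\nu(x)+1}$ such that
$$
\delta(x)\le\varphi(x)-x\le2\delta(x),\qquad
\delta(x)\le x-\psi(x)\le2\delta(x).
$$
They lie strictly between $0$ and $N$, since $2\delta(x)\le\rho(x)/2$. For all
other $x$, put $\varphi(x)=\psi(x):=x$.

A pair $(x,y)$ is \emph{short} if $y-x$ is a power of $2$ that divides $x$. It
is \emph{long} if $\varphi(x)\le y$ and $x\le\psi(y)$. A pair may be both. Let
$G(\varphi,\psi)$ be the graph whose edges are the short and the long pairs. The
whole construction is symmetric under $x\mapsto N-x$, which interchanges the
roles of $\varphi$ and $\psi$.

\begin{lemma}\label{lm:near}
If $w$ is active and $0<|x-w|<2^{\nu(w)}$, then $x$ is active,
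$\varphi(w)\le\varphi(x)$ and $\psi(w)\ge\psi(x)$.
\end{lemma}

\begin{proof}
We have $\nu(x)<\nu(w)$ and $|x-w|\le\delta(w)/4\le\rho(w)/16$. Hence
$\rho(x)\ge\frac{15}{16}\rho(w)$ and $\delta(x)\ge3\delta(w)$, so $x$ is active.
Moreover,
$$
\varphi(x)\ge x+\delta(x)\ge w-\delta(w)/4+3\delta(w)\ge w+2\delta(w)\ge\varphi(w).
$$
The inequality for $\psi$ is symmetric.
\end{proof}

\begin{lemma}\label{lm:pers}
The graph $G(\varphi,\psi)$ is persistent.
\end{lemma}

\begin{proof}
The pairs $(x,x+1)$ are short. To check~(X), let $a<b<c<e$, with edges $(a,c)$
and $(b,e)$. We show that $(a,e)$ is long. By symmetry it suffices to prove
$\varphi(a)\le e$. This is clear if $(a,c)$ is long or $a$ is not active. In the
remaining case $(a,c)$ is short and $a$ is active. Two short pairs never cross,
so $(b,e)$ is long. Also $0<b-a<2^{\nu(a)}$. Lemma~\ref{lm:near} gives
$\varphi(a)\le\varphi(b)\le e$.

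Next we check~(S). For a short edge, take its midpoint. Let $(x,y)$ be long and
not short. By symmetry, assume $\nu(x)\le\nu(y)$. Then $x>0$, because $(0,N)$ is
short. Put $z:=x+2^{\nu(x)}$. The pair $(x,z)$ is short. Since $y$ is a multiple
of $2^{\nu(x)}$ and $y\ne z$, we have $z<y$. We claim that $(z,y)$ is long.

If $z$ is not active, then $\varphi(z)=z<y$. If it is active, then
$\nu(z)>\nu(x)$ and Lemma~\ref{lm:near} give $\varphi(z)\le\varphi(x)\le y$. If
$y$ is not active, then $\psi(y)=y>z$. If it is active, then $\psi(y)$ is a
multiple of $2^{\nu(x)+1}$ that is at least $x$, and the least such multiple
is~$z$. So $\varphi(z)\le y$ and $z\le\psi(y)$ in all cases.
\end{proof}

\begin{lemma}\label{lm:recover}
The graph $G(\varphi,\psi)$ determines $\varphi$ and $\psi$.
\end{lemma}

\begin{proof}
Let $x$ be active and $y:=\varphi(x)$. We first show that $(x,y)$ is long. This
is clear if $y$ is not active. Otherwise $\nu(y)>\nu(x)$ and
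$\rho(y)\le\frac32\rho(x)$, so $\delta(y)\le\frac38\delta(x)$. Hence
$\psi(y)\ge y-2\delta(y)\ge y-\delta(x)\ge x$.

Short edges going to the right from $x$ end at or before $x+2^{\nu(x)}$, and
long ones end at or after $\varphi(x)$. Thus $\varphi(x)$ is the least neighbour
of $x$ beyond $x+2^{\nu(x)}$. The function $\psi$ is recovered symmetrically.
\end{proof}

\subsection{Proof of Theorem~C}

For active $x$, each of $\varphi(x)$ and $\psi(x)$ has at least
$$
\big\lfloor\delta(x)/2^{\nu(x)+1}\big\rfloor\ge\delta(x)/2^{\nu(x)+2}
=\rho(x)/2^{3\nu(x)+4}
$$
possible values. For the other $x$ with $0<x<N$, the last expression is less
than $1$. Furthermore, $\sum_{0<x<N}\nu(x)\le N$ and
$$
\prod_{0<x<N}\rho(x)=(N/2)!\,(N/2-1)!\ge(N-1)!/2^N .
$$
Lemmas~\ref{lm:pers} and~\ref{lm:recover} now give
$p(N)\ge\big((N-1)!/2^{8N}\big)^2$. So $\log p(N)\ge2N\log N-O(N)$ when $N$ is
a power of $2$.

Identifying the last vertex of one persistent graph with the first vertex of
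another produces a persistent graph. Hence $p(N+N')\ge p(N)p(N')$. Write $n-3$
as a sum of distinct powers $N_i$ of $2$. Then $\sum_iN_i\log(n/N_i)=O(n)$, and
therefore
$$
\log t(n,3)\ge\sum_i\log p(N_i)\ge2n\log n-O(n).
$$
This proves Theorem~C.

\section{Further consequences and an extension}\label{sec:concl}

We record two consequences and then return to left-right pairs. The first
consequence concerns the largest degree in the flip graph.

\begin{corollary}
For fixed $d\ge2$ other than $3$, the maximum number of flips of a triangulation
of $C(n,d)$ is $\Theta(n^{\lfloor d/2\rfloor})$.
\end{corollary}

\begin{proof}
The lower bound is contained in Lemma~\ref{lm:kalai}. Now let $T$ have $k$
flips. Each flip removes between $2$ and $d+1$ simplices, any two of which share
a facet, and it is determined by any two of them. So each simplex of $T$ is
removed by at most $d+1$ flips. We can therefore select $k/(d+1)^2$ or more
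flips that remove pairwise disjoint sets of simplices. These can be performed
independently. Hence $k\le(d+1)^2\log t(n,d)$, and Theorem~A applies.
\end{proof}

When $n-d$ is fixed and $d$ grows, the two bounds in Theorem~A differ by a
factor of order $d^2$. The true order in this range is also easy to find.

\begin{prop}
For fixed $r\ge3$, $\log t(d+r+1,d)=\Theta(d^{\,r-2})$.
\end{prop}

\begin{proof}
Put $f(r,d):=\log t(d+r+1,d)$. Here $n'=2m+r+1$, so Lemma~\ref{lm:kalai} gives
$$
f(r,d)\ge\binom{m+r}{r-1}\Big/\big((m+1)(r-1)+1\big)=\Omega(d^{\,r-2}).
$$
A triangulation $T$ is determined by the link of $n$ together with $T/n$: its
simplices avoiding $n$ are those of $T/n$ that do not come from the link. By
Proposition~\ref{pr:contr}, $f(r,d)\le f(r,d-1)+f(r-1,d)$ for $d\ge4$. The
formula of Azaola and Santos~\cite{AS} gives $f(3,d)=O(d)$, and induction on $r$
finishes the proof.
\end{proof}

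Finally, the proof of Theorem~B used nothing about a triangulation except the
closed family attached to it. The same is possible in every dimension, so the
upper bound holds for the whole lattice of closed families.\medskip

\noindent\textbf{Theorem A$'$} ~\emph{For every fixed $d\ge2$ other than $3$,
the number of maximal left-right pairs on $[n]$ is $2^{\Theta(n^m)}$. More
precisely, $\log c_d(n)\le2n^m/m!$ for even $d\ge2$, and
$\log c_d(n)\le56n^m/m!$ for odd $d\ge5$.}

\begin{proof}
A maximal pair is determined by its left member, so the number in question is
$c_d(n)$. The lower bound follows from Lemmas~\ref{lm:kalai}
and~\ref{lm:inject}. The upper bounds for $d=2$ and $d=5$ are
Lemma~\ref{lm:two} and~\eqref{eq:c5}.

Let $d\ge4$, let $\Rscr^\perp$ be $d$-closed, and fix $j\in[n]$. Take the
members of $\Rscr$ whose last two elements satisfy $r_{m-1}<j<r_m$, and delete
$r_m$ from each of them. Call the resulting family $\Rscr_j$. For an $m$-element
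set $F\subseteq[j-1]$, we have $F\cup\{j\}\in\Rscr^\perp$ if and only if $F$
belongs to the $(d-2)$-closed family $\Rscr_j^\perp$ on $[j-1]$. Hence
$$
\log c_d(n)\le\sum_{j<n}\log c_{d-2}(j).
$$
Since $\sum_{j<n}j^{m-1}\le n^m/m$, induction on $m$ gives both bounds.
\end{proof}

\end{document}
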